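\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Rabinowitz-Floer homology for semilinear problems without starshapedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} {\small Maalaoui and Martino defined and computed a Rabinowitz-Floer homology for semilinear problems with a strictly starshaped potential. We drop the starshapedness. We define the homology for every bounded level of a continuous potential enclosing the origin, and we show that it always maps onto the groups they found. For $C^1$ potentials with symmetry, these classes give infinitely many solutions on almost every level. This is optimal: for every finite $r$, the levels of a $C^r$ potential that carry no solution can form any prescribed $G_\delta$ set of measure zero in an interval.}

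\tableofcontents

\section{Introduction and main results}

\noindent
This paper is about the constrained problem
\begin{equation}\label{P}
Lu=\lambda\nabla F(u),\qquad F(u)=s,
\end{equation}
where $L$ is strongly indefinite and nothing is assumed on the shape of the constraint.

Let $E$ be a real Hilbert space and let $L$ be a self-adjoint operator on $E$ with compact resolvent, whose spectrum is unbounded from above and from below. Its form domain splits according to the sign of the eigenvalues,
$$H=H^-\oplus H^0\oplus H^+,\qquad \|u\|_H^2=\||L|^{\frac12}u\|_E^2+\|u^0\|_E^2,$$
and we put
$$Q(u)=\tfrac12\langle Lu,u\rangle=\tfrac12\big(\|u^+\|_H^2-\|u^-\|_H^2\big).$$
We fix a Banach space $X$ with $H\subset X\subset E$, the first embedding being compact and the second continuous; for instance $X=E$. The symmetry group $G$ is the trivial group, $\Z_q$ with $q$ prime, or $S^1$. It acts continuously by linear isometries on $E$ and $X$, commutes with $L$, and acts freely on $E\setminus\{0\}$. Coefficients are in $\K=\Z_q$, where $q$ is any prime if $G$ is trivial or $S^1$.

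For $F:X\to\R$ and $s\in\R$, the Rabinowitz functional on $H\times\R$ is
$$I_s(u,\lambda)=Q(u)-\lambda\,(F(u)-s).$$
Its critical points are the weak solutions of (\ref{P}), and the critical value is $Q(u)$. Our hypotheses are:
\begin{itemize}
\item[(H1)] $F$ is continuous and $G$-invariant, and $J\subset(F(0),+\infty)$ is an interval, possibly a point, such that $\{F\le s\}$ is bounded in $X$ for all $s\in J$;
\item[(H2)] $F\in C^1(X)$, and its $H$-gradient $\nabla_HF$ is bounded in $H$ on $\{F\le s\}$ for all $s\in J$.
\end{itemize}
We also set
$$T^G_k=\left\{\begin{array}{ll}
\K & \mbox{if $G=\Z_q$, or if $G=S^1$ and $k$ is even,}\\
0 & \mbox{otherwise.}\end{array}\right.$$

Maalaoui and Martino \cite[Theorem 1.1]{MM} take $X=E$, $q=2$, $L$ invertible and $F\in C^2(E)$. They assume (F1) that $|L|^{-1}\nabla F$ is compact and (F2) that the level bounds a bounded strictly starshaped domain. By counting gradient lines they define a homology, and they find that it equals $T_*^G$. Starshapedness is what bounds the multiplier $\lambda$; the constructions for Dirac equations in \cite{M} and \cite{GL} rest on the same mechanism. Without it we prove the following.

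\begin{theorem}\label{A}
Assume (H1) and let $s\in J$. Then the Rabinowitz-Floer homology $H^G_*(I_s)$ of Definition \ref{def} is well defined and depends on $F$ only through the level $\{F=s\}$. There is a surjective homomorphism
$$\Pi:H^G_k(I_s)\longrightarrow T^G_k,\qquad k\in\Z.$$
If $\{F<s\}$ and $\{F\le s\}$ are starshaped with respect to $0$, strictly or not, then $\Pi$ is an isomorphism.
\end{theorem}

Let $\mathcal E(F)$ be the set of \emph{exceptional levels}, that is, of those $s\in J$ for which $I_s$ has no positive critical value.

\begin{theorem}\label{B}
Assume (H1) and (H2). Then $\mathcal E(F)$ is a $G_\delta$ set of measure zero. If $G$ is non-trivial, each $k$ with $T_k^G\ne0$ determines a non-decreasing function $c_k:J\to[0,\infty)$, with $c_k(s)\to\infty$ as $k\to\infty$, and for almost every $s\in J$ all the positive $c_k(s)$ are critical values of $I_s$. In particular (\ref{P}) then has infinitely many solutions for almost every $s\in J$.
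\end{theorem}

In the class $C^2$ of \cite{MM}, as in every class of finite smoothness, there is no other restriction on the exceptional levels.

\begin{theorem}\label{C}
Let $E=X=L^2(\R/2\pi\Z,\mathbb C)$ and $L=-i\frac{d}{dt}+\frac12$, and let $G=S^1$ act by scalars. Let $N\subset[3,4]$ be a $G_\delta$ set of measure zero and let $1\le r<\infty$. There is an invariant $F\in C^r(E)$ such that
\begin{itemize}
\item[(i)] $F(0)=0$, $F$ is coercive, $\nabla F$ is bounded on bounded sets, and $\|\nabla F(u)\|_E\ge c\|u\|_E$ for some $c>0$;
\item[(ii)] $I_s$ has no critical point at all if $s\in N$;
\item[(iii)] $\mathcal E(F)\cap[3,4]=N$.
\end{itemize}
If $N$ is compact, there is also an invariant $F\in C^\infty(E)$ satisfying (i), (ii) and $\langle\nabla F(u),u\rangle>0$ for all $u\ne0$.
\end{theorem}

\begin{remark}
One would like the conclusions of \cite{MM} to hold on every bounded regular level. This is false in two ways. The non-equivariant homology need not vanish (Section \ref{rem}). Moreover, taking $N$ dense in Theorem \ref{C}, a Baire generic level in $[3,4]$ carries no solution, although (F1) holds. The last assertion of Theorem \ref{C} shows that (F2) has to be read in the uniform sense $\langle\nabla F(u),u\rangle\ge a>0$ near the level, which is how it is used in \cite{MM}. Finally, the first assertion fails for $r=\infty$ (Proposition \ref{smooth}).
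\end{remark}

By Theorems \ref{A} and \ref{C}, no complex generated by the critical points of $I_s$ can compute $H^G_*(I_s)$ on every level. We therefore use sublevel sets and a Galerkin limit, in the spirit of Szulkin \cite{Sz} and Abbondandolo \cite{Ab}; for limits over action windows see \cite{CF}. In the starshaped case our groups agree with those of \cite{MM} because both are computed. We do not construct a comparison at the chain level; for isolated invariant sets this is done in \cite{IRSSV}.

Theorem \ref{B} is modelled on the almost existence theorem of Hofer-Zehnder and Struwe for Hamiltonian systems \cite{HZ,St}, whose monotonicity argument we use, and the $c_k$ are analogues of the Ekeland-Hofer capacities \cite{EH}. Hamiltonian levels without periodic orbits were found by Ginzburg and Herman, and Ginzburg asked how large the set of such levels can be; see \cite{Gi}. Theorems \ref{B} and \ref{C} answer the corresponding question for the class of problems of \cite{MM}. The potentials of Theorem \ref{C} are non-local, so they are not examples for Hamiltonian systems.

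\section{Construction of the homology}

\noindent
We write $f^b=\{f<b\}$ for open sublevel sets, and $h_j(\cdot)=H_j(\cdot\times_GEG;\K)$ for equivariant singular homology. Sets defined by conditions on $F$ and $Q$ are taken in $H$. Let $W_m\subset H$ be the closed span of the eigenvectors with eigenvalue at least $-m$, and let $d_m=\dim(W_m\cap H^-)$. For a subset $U$ of $H$ or of $H\times\R$, we denote by $U_m$ its intersection with $W_m$ or with $W_m\times\R$.

We orient the negative eigenspaces. The group preserves the orientations unless $G=\Z_2$, in which case $\K=\Z_2$. For a pair $(U,U')$ of invariant open sets, the Thom isomorphism gives the Gysin map
$$h_{k+d_{m+1}}(U_{m+1},U'_{m+1})\to h_{k+d_{m+1}}\big(U_{m+1},U'_{m+1}\cup(U_{m+1}\setminus U_m)\big)\cong h_{k+d_m}(U_m,U'_m).$$
These maps are natural and, with the usual signs, commute with connecting homomorphisms. We put
$$\HH_k(U,U')=\varprojlim_m h_{k+d_m}(U_m,U'_m).$$

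\begin{definition}\label{def}
The Rabinowitz-Floer homology of $I_s$ is
$$H^G_k(I_s)=\varinjlim_{b\to+\infty}\ \varprojlim_{a\to-\infty}\HH_{k+1}(I_s^b,I_s^a).$$
\end{definition}

\begin{lemma}\label{int}
Let $M$ be a metrizable $G$-space and let $U\subset M\times\R$ be an invariant open set whose non-empty fibres are intervals. Then the projection of $U$ onto its image in $M$ is a $G$-homotopy equivalence.
\end{lemma}
\begin{proof}
Glue constant local sections by a partition of unity and average over $G$. Then contract each fibre linearly onto the resulting section.
\end{proof}

\begin{proposition}\label{formula}
Assume (H1), let $s\in J$, and put $S=\{F=s\}$, $U_-=\{F<s\}$ and $U_+=\{F>s\}$. Then
\begin{align*}
H^G_k(I_s)&\cong\varinjlim_b\HH_{k+1}(Q^b,Q^b\setminus S)\\
&\cong\varinjlim_b\ker\Big(\HH_k(Q^b\cap U_-)\oplus\HH_k(Q^b\cap U_+)\to\HH_k(Q^b)\Big).
\end{align*}
Moreover $\HH_k(Q^b\cap U_-)\to\HH_k(Q^b)$ is onto for $b>0$, and it is bijective if $U_-$ is starshaped.
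\end{proposition}
\begin{proof}
The fibre of $I^b_s$ over $u\notin S$ is a half-line. Over $u\in S$ it is $\R$ if $Q(u)<b$, and it is empty otherwise. By Lemma \ref{int} we may replace $(I^b_s,I^a_s)$ by $(Q^b\cup S^c,Q^a\cup S^c)$, where $S^c=H\setminus S$. On $W_m$ we have $Q\ge-\frac m2\|u\|_E^2$, so $Q$ is bounded below on $S_m$ and $(Q^a\cup S^c)_m=(S^c)_m$ for very negative $a$. Exchanging the two inverse limits and using excision, we obtain the first isomorphism.

Let $b>0$. The set $Q^b$ is starshaped, and so is its intersection with a small ball of $X$ centred at $0$, which lies in $U_-$. Inclusions between invariant starshaped sets are $G$-homotopy equivalences, and this proves the last assertion. It also shows that $h_*((Q^b\setminus S)_m)\to h_*(Q^b_m)$ is onto in all degrees. Hence the connecting map identifies the homology of the pair with the kernel of this map. Since inverse limits preserve kernels, the second isomorphism follows.
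\end{proof}

\section{Computation of the homology}

\noindent
Let $V_n\subset H$ be the closed span of the eigenvectors with eigenvalue at most $n$, let $Y_n$ be its orthogonal complement, and let $e_n=\dim\big(V_n\cap(H^0\oplus H^+)\big)$. By compactness of the embedding,
\begin{equation}\label{tail}
\|y\|_X\le\eps_n\|y\|_H\quad\mbox{for }y\in Y_n,\qquad\eps_n\to0 .
\end{equation}

\subsection{The model}

\noindent
The space $W_m\setminus0$ is contractible and $G$ acts freely on it, so $h_j(W_m\setminus0)=H_j(BG;\K)$. The set $W_{m+1}\setminus W_m$ retracts onto a free $G$-sphere of dimension $d_{m+1}-d_m-1$. Hence the Gysin map into $h_j(W_m\setminus0)$ is bijective for $j\ge1$. Since $d_m\to\infty$, and $d_m$ is even when $G=S^1$, we get
$$\HH_k(H\setminus0)=T^G_k.$$

\begin{lemma}\label{cone}
For $a>0$ let $C^a=\{u\in H:Q(u)<a\|u\|_X^2\}$. The inclusions in $H\setminus0$ induce an isomorphism $\varinjlim_a\HH_k(C^a)\to T^G_k$.
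\end{lemma}
\begin{proof}
The set $(V_n\setminus0)_m$ retracts onto a sphere of dimension $d_m+e_n-1$. Thus, if $e_n>k+1$, then
\begin{equation}\label{sph}
h_{k+d_m}((V_n\setminus0)_m)\to h_{k+d_m}(W_m\setminus0)\quad\mbox{is bijective for all }m.
\end{equation}
Also $V_n\setminus0\subset C^a$ for large $a$, because $Q\le\frac n2\|u\|^2_E$ on $V_n$.

Given $a$, choose $n$ with $e_n>k+1$ and $4a\eps_n^2\le1$, and then $a'\ge2a$ with $V_n\setminus0\subset C^{a'}$. If $u\in C^a$ has $Y_n$-component $y$ and $0\le t\le1$, then
$$Q(u-ty)\le Q(u)-\tfrac12\|ty\|_H^2<2a\|u-ty\|_X^2+2a\|ty\|_X^2-\tfrac12\|ty\|_H^2\le2a\|u-ty\|_X^2.$$
So the inclusion $C^a_m\subset C^{a'}_m$ is $G$-homotopic to a map into $(V_n\setminus0)_m$. By (\ref{sph}), a class of degree $k+d_m$ in $C^a_m$ that vanishes in $W_m\setminus0$ already vanishes in $C_m^{a'}$. As $a'$ is independent of $m$, this proves injectivity.

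For surjectivity, use (\ref{sph}) to lift each component of an element of $T_k^G$ to $C^a_m$, for one large $a$. By what we have just shown, the lifts become compatible with the Gysin maps in $C^{a'}$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{formula} the homology depends only on $S$. By the same proposition, the projection
$$H^G_k(I_s)\to\varinjlim_b\HH_k(Q^b\cap U_+)$$
is onto, and it is bijective if $U_-$ is starshaped. We define $\Pi$ by composing it with the map induced by $U_+\subset H\setminus0$.

Choose $0<R_0<R_1$ with $\{\|u\|_X>R_1\}\subset U_+\subset\{\|u\|_X>R_0\}$. For $b>0$, the set $Q^b\cap\{\|u\|_X>R_i\}$ meets each ray from the origin in an interval, and it generates the cone $C^{b/R_i^2}$. By Lemma \ref{int} in polar coordinates, its inclusion in this cone is a $G$-homotopy equivalence in each $W_m$. Taking $i=1$, Lemma \ref{cone} shows that $\Pi$ is onto.

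If $\{F\le s\}$ is starshaped, then $Q^b\cap U_+$ also meets each ray in an interval, so it is equivalent to the cone it generates. This cone lies between $C^{b/R_1^2}$ and $C^{b/R_0^2}$. Hence the direct limit is that of Lemma \ref{cone}.
\end{proof}

\section{Compactness and critical values}

\noindent
In this section we assume (H1) and (H2).

\begin{lemma}\label{cpt}
Let $F(u_i)\le s\in J$, let $(\lambda_i)$ be bounded, and let $\pi_i$ be orthogonal projections of $H$ converging strongly to the identity. If
$$u_i^+-u_i^--\lambda_i\pi_i\nabla_HF(u_i)\to0\quad\mbox{in }H,$$
then a subsequence of $(u_i,\lambda_i)$ converges in $H\times\R$ to a solution of $Lu=\lambda\nabla F(u)$.
\end{lemma}
\begin{proof}
By (H1) the $u_i^0$ are bounded, and by (H2) so are the $u_i^\pm$. Along a subsequence $\lambda_i$ and $u_i^0$ converge, and $u_i$ converges in $X$. Then $\nabla_HF(u_i)$ converges in $H$, and therefore so do the $u_i^\pm$.
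\end{proof}

Suppose that $T_k^G\ne0$. We define $c_k(s)$ as the infimum of the $b>0$ such that
\begin{equation}\label{ck}
h_{k+d_m}\big((Q^b\cap\{F>s\})_m\big)\to h_{k+d_m}(W_m\setminus0)
\end{equation}
is non-zero for all large $m$. This number is finite because $\Pi$ is onto, and it is non-decreasing in $s$. Given $b$, (\ref{tail}) shows that $Q^b\cap\{F>s\}$ misses $Y_n$ for some $n$. Then (\ref{ck}) factors through $W_m\setminus Y_n$, which retracts onto a free $G$-sphere of dimension $d_m+e_n-1$. So (\ref{ck}) vanishes for $k\ge e_n$, and $c_k(s)\to\infty$ as $k\to\infty$.

\begin{proposition}\label{key}
Let $s_0<s_1$ be in $J$. There are $0<A<B$ with the following property. Let $g\in C^1(\R)$ be non-decreasing, equal to $0$ on $(-\infty,s_0]$ and equal to a constant $\ge B-A$ on $[s_1,\infty)$. Then there is $u\in H$ with
$$Lu=g'(F(u))\nabla F(u),\qquad g'(F(u))>0,\qquad A\le Q(u)\le B+\max g.$$
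If $T^G_k\neq0$, any $A,B$ with $0<A<c_k(s_0)$ and $B>c_k(s_1)$ have this property.
\end{proposition}
\begin{proof}
Let $\Phi=Q-g\circ F$. It suffices to find a critical value of $\Phi$ in $[A,B]$: at the critical point $Q(u)\ge A$, and this forces $g'(F(u))\ne0$. Suppose there is none.

We claim that, for large $m$, the gradient of $\Phi|_{W_m}$ is bounded away from zero where $\Phi$ is close to $[A,B]$. Otherwise there are $u_i\in W_{m_i}$, with $m_i\to\infty$, at which these gradients tend to zero and $\Phi(u_i)\to c\in[A,B]$. If $F(u_i)>s_1$ along a subsequence, then $u_i^\pm\to0$ and $c\le0$, which is impossible. So Lemma \ref{cpt} applies and $c$ is a critical value. This proves the claim. By the equivariant deformation lemma, $\Phi^A_m\subset\Phi^B_m$ is a $G$-homotopy equivalence for large $m$. With $\Omega_i=\{F>s_i\}$ we have
\begin{equation}\label{incl}
Q^A\cup(Q^B\cap\Omega_1)\subset\Phi^A\subset Q^A\cup\Omega_0,\qquad Q^B\subset\Phi^B.
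\end{equation}
For the rest of the proof all sets are intersected with $W_m$.

Let first $0<A<c_k(s_0)$ and $B>c_k(s_1)$. For large $m$ there is $x\in h_{k+d_m}(Q^B\cap\Omega_1)$ that is non-zero in $W_m\setminus0$. Since $Q^A$ and $Q^B$ are starshaped, some $y\in h_{k+d_m}(Q^A)$ has the same image as $x$ in $Q^B$. By (\ref{incl}), $x$ and $y$ agree in $\Phi^B$, hence in $\Phi^A$, hence in $Q^A\cup\Omega_0$. By the Mayer-Vietoris sequence, the image of $x$ in $\Omega_0$ comes from $Q^A\cap\Omega_0$. This gives $c_k(s_0)\le A$, a contradiction.

To find $A$ and $B$ in general, we forget the group and use the linking of \cite{BR}. Choose $A>0$ so small that $Q^A\cap\Omega_0$ misses $H^+$. Choose $R$ with $\{\|u\|_X\ge R\}\subset\Omega_1$ and an eigenvector $e\in H^+$, and consider the half-ball
$$\Delta=\{v+te:\ v\in V_0\cap W_m,\ t\ge0,\ \|v+te\|_X\le R\}.$$
There is $B>A$, independent of $m$, with $\Delta\subset Q^B$. The flat part of $\partial\Delta$ lies in $Q^A$ and the round part lies in $Q^B\cap\Omega_1$. So $\partial\Delta$ is a cycle in $\Phi^A$ that bounds in $\Phi^B$, and hence it bounds in $Q^A\cup\Omega_0$. But its Mayer-Vietoris boundary is the sphere $\{v\in V_0\cap W_m:\|v\|_X=R\}$, which does not bound in $Q^A\cap\Omega_0\subset W_m\setminus H^+$. This is again a contradiction.
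\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix $[s_0,s_1]\subset J$. By Lemma \ref{cpt}, the set $K_{A,M}$ of levels in $[s_0,s_1]$ carrying a solution with $Q\ge A$ and $|\lambda|\le M$ is compact. Hence $\mathcal E(F)$ is a $G_\delta$ set.

Take $A,B$ from Proposition \ref{key}. If the open set $(s_0,s_1)\setminus K_{A,M}$ had measure greater than $(B-A)/M$, it would support a continuous function $g'$ with $0\le g'\le M$ and $\int g'\ge B-A$, against that proposition. Letting $M\to\infty$, we see that $\mathcal E(F)$ has measure zero.

At almost every $s$, all the monotone functions $c_k$ are differentiable. Let $s$ be such a level, interior to $J$, and let $c_k(s)>0$. For small $\delta>0$ take
$$s_0=s,\quad s_1=s+\delta,\quad A=c_k(s)-\delta^2,\quad B=c_k(s+\delta)+\delta^2,$$
and choose $g$ with $\max g=B-A$ and $g'\le2(B-A)/\delta$. Since $B-A=O(\delta)$, Proposition \ref{key} gives solutions with bounded multipliers and with $F\to s$, $Q\to c_k(s)$ as $\delta\to0$. By Lemma \ref{cpt}, $c_k(s)$ is a critical value of $I_s$.
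\end{proof}

\section{Exceptional levels}

\noindent
Here we prove Theorem \ref{C}. We use the product $\langle u,v\rangle=\frac1{2\pi}\mathrm{Re}\int u\bar v\,dt$, its norm $\|\cdot\|$, and $D=-i\frac d{dt}$. A \emph{solution for $F$} is a $u\ne0$ with $Lu\in\R\nabla F(u)$. We fix a smooth even mollifier $\rho$, positive exactly on $(-1,1)$, and write $\rho_\nu=\nu^{-1}\rho(\cdot/\nu)$ and $f*\rho_0=f$.

\subsection{A Lipschitz potential and its smoothing}

\noindent
Let $\beta$ be the odd periodic Lipschitz function with $\beta'=\mathrm{sign}(\cos t)$, and put
$$\sigma(u)=\|u\|^2,\qquad\tau(u)=\frac{\langle\beta'u,u\rangle}{\|u\|^2}\in[-1,1].$$
Then $\nabla\tau=2(\beta'-\tau)u/\sigma$ is orthogonal to $u$, and $\|\nabla\tau\|^2=4(1-\tau^2)/\sigma$. Let $\mathcal Z$ be the set of non-zero complex multiples of the functions $e^{i(kt+\alpha\beta(t))}$, $k\in\Z$, $\alpha\in\R$. Integrating the equation we see that, for real $\alpha_0,\alpha$ and $u\neq0$,
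\begin{equation}\label{gauge}
Lu=(\alpha_0+\alpha\beta')u\quad\Longrightarrow\quad u\in\mathcal Z,\quad\tau(u)=0,\quad\alpha_0\in\Z+\tfrac12 .
\end{equation}
In particular $\alpha_0\ne0$. So for an increasing function $\theta$, the potential $\theta(\sigma)+\tau$ has no solution at the critical values of $\theta$. We choose $\theta$ so that these are the points of $N$. Such a $\theta$ is only Lipschitz, and the work lies in regularizing the potential.

Write $N=\bigcap_{i\ge1}O_i$, where the $O_i\subset(\frac52,\frac92)$ are decreasing open sets of measure at most $2^{-i}$. The function $\phi=1+\sum_i1_{O_i}$ is lower semicontinuous and is infinite exactly on $N$. Let $\theta$ be the inverse of $s\mapsto\int_0^s\phi$, and let $\ell=1/(\phi\circ\theta)$. Then $\theta$ is strictly increasing and $1$-Lipschitz, $\sigma-1\le\theta(\sigma)\le\sigma$, and $\theta'=1$ outside $[\frac52,\frac{11}2]$. Moreover $\ell$ is upper semicontinuous, and
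\begin{equation}\label{ell}
\theta'\le\ell\le1\ \mbox{ a.e.},\qquad\ell(\sigma)=0\iff\theta(\sigma)\in N.
\end{equation}

\begin{lemma}\label{sm}
For every continuous $\eps:E\to(0,\infty)$ there is an invariant $\tilde\theta\in C^\infty(E)$, equal to $\theta(\sigma)$ when $\sigma\notin(2,6)$, such that $|\tilde\theta-\theta(\sigma)|\le\eps$ and, at every $u\neq0$,
$$\nabla\tilde\theta(u)=2au+e,\qquad e\perp u,\qquad\|e\|\le\eps(u),\qquad0<a\le\sup_{|\sigma'-\sigma(u)|\le\eps(u)}\ell(\sigma').$$
\end{lemma}
\begin{proof}
By compactness of the orbits, each point $v_0$ of the unit sphere has an invariant neighbourhood such that $\eps(\sqrt\sigma v)$ has a positive lower bound for $v$ in it and $\sigma\in[2,6]$. Take a smooth function of $|\int v\bar v_0|^2$, with values in $[0,1]$, supported in this neighbourhood and equal to $1$ near $v_0$. Choose countably many of these functions $f_i$, with lower bounds $\eps_i$, so that the interiors of the sets $\{f_i=1\}$ cover the sphere. Then $\chi_i=f_i\prod_{j<i}(1-f_j)$ is a locally finite invariant partition of unity, and each $\nabla\chi_i$ is bounded.

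Choose $0<\delta_i\le\min(\frac12,\eps_i)$ with $\delta_i\sup\|\nabla\chi_i\|\le2^{-i}\eps_i$, and put
$$\tilde\theta(u)=\sum_i\chi_i(u/\|u\|)\,(\theta*\rho_{\delta_i})(\sigma).$$
The assertions hold with $a=\sum\chi_i\,(\theta'*\rho_{\delta_i})$ and $e=\sum(\theta*\rho_{\delta_i}-\theta)\nabla[\chi_i(u/\|u\|)]$.
\end{proof}

Fix a smooth $\zeta$ with $\zeta=0$ near $0$, $\zeta=1$ on $[2,\infty)$ and $0\le\zeta'\le\frac23$. We define two smooth functions on $E$:
$$P=\zeta(\sigma)\tau+\sigma^2\tau^2,\qquad F_1=\tilde\theta+P.$$

\begin{lemma}\label{F1}
Let $K\subset[3,4]$ be compact, and let $\mathcal O\subset E$ be an open set containing $\{u\in\mathcal Z:\theta(\sigma(u))\in K\setminus N\}$. If the function $\eps$ is small enough, then $F_1$ satisfies (i) of Theorem \ref{C}, $\langle\nabla F_1(u),u\rangle>0$ for $u\ne0$, and every solution for $F_1$ with $F_1(u)\in K$ lies in $\mathcal O$.
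\end{lemma}
\begin{proof}
We have $\langle\nabla F_1,u\rangle=2\sigma(a+2\sigma\tau^2+\zeta'\tau)$. This is positive, and it is at least $\frac23\sigma$ if $\sigma\notin(2,6)$, where $a=1$. For $\sigma\in[2,6]$ and $a\geq0$, the norm of
\begin{equation}\label{xi}
\xi=2au+\nabla P=2(a+2\sigma\tau^2)u+(1+2\sigma^2\tau)\nabla\tau
\end{equation}
has a positive lower bound. Indeed the two terms are orthogonal; the second gives the bound for small $|\tau|$ and the first gives it otherwise. This proves (i) for small $\eps$.

By (\ref{gauge}), a solution with $\sigma\notin(2,6)$ has $F_1=\theta(\sigma)\notin[3,4]$. It remains to show that each $u$ with $\sigma\in[2,6]$ has a neighbourhood and a number $\eps_u>0$ such that the last assertion holds at those points of the neighbourhood where $\eps\le\eps_u$. A partition of unity then produces $\eps$.

If this fails, there are $u_i\notin\mathcal O$ with $u_i\to u$ and $Lu_i=\lambda_i\xi_i$, where $\xi_i$ tends to a vector (\ref{xi}) with $0\le a\le\ell(\sigma(u))$. Moreover $\theta(\sigma(u))+P(u)\in K$. Since $u_i=\lambda_iL^{-1}\xi_i$ and $L^{-1}\xi\ne0$, the $\lambda_i$ are bounded, and so $Lu\in\R\xi$. By (\ref{gauge}) we get $u\in\mathcal Z$, $P(u)=0$ and $a\ne0$. By (\ref{ell}), $\theta(\sigma(u))\in K\setminus N$. Thus $u\in\mathcal O$, a contradiction.
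\end{proof}

Taking $K=N$ and $\mathcal O=\emptyset$, we obtain the last assertion of Theorem \ref{C}.

\subsection{A finite dimensional model}

\noindent
For general $N$ we must modify $F_1$ near $\mathcal Z$. The idea is to place the solutions on an arc of the kind found by Whitney \cite{W}, along which a Lipschitz function of the parameter has a flat $C^r$ extension. Step 3 below is a variant of Klee's device for straightening a graph \cite{Kl}.

\begin{lemma}\label{model}
There is $n=n(r)$ such that, for every continuous $\eps:\R\to(0,\infty)$, there is a $C^r$ function $\Theta(\sigma,y,p)$ on $(2,6)\times\R^n\times\R$ with the following properties.
\begin{itemize}
\item[(a)] $|\Theta-\theta(\sigma)|+|\partial_y\Theta|+|\partial_p\Theta|\le\eps(p)$ and $|\partial_\sigma\Theta|\le7$.
\item[(b)] Let $\mathcal G=\sigma+|y|^2-p\Theta$. Wherever $\partial_\sigma\mathcal G=0$ and $\partial_y\mathcal G=0$, we have $-\partial_p\mathcal G=\theta(\sigma)\notin N$. Every $\sigma\in(2,6)$ with $\theta(\sigma)\notin N$ occurs at such a point.
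\end{itemize}
\end{lemma}
\begin{proof}
Fix an odd integer $R>r$ and a smooth non-decreasing $\omega:[0,\infty)\to[0,1]$, with $\omega(d)=d$ near $0$ and $\omega=1$ on $[1,\infty)$. The construction depends on positive smooth functions $\eta,c,\delta\le1$ and $A\ge1$ of $p$, chosen in Step 4.

\medskip\noindent\emph{Step 1: the arc.} By Assouad's theorem \cite{As} there are $n$ and $\gamma:\R\to\R^n$ with
$$C^{-1}|\sigma-\sigma'|^{1/R}\le|\gamma(\sigma)-\gamma(\sigma')|\le C|\sigma-\sigma'|^{1/R}.$$
For $\sigma\in[1,7]$ and $d\ge0$ put $\hat\gamma(\sigma,d)=(1-\omega(d))\,(\gamma*\rho_{d^R})(\sigma)$. The H\"older bound gives
\begin{equation}\label{gh}
|\partial_\sigma^i\partial_d^j\hat\gamma|\le C_{ij}\,d^{1-Ri-j}\qquad(i+j\ge1).
\end{equation}
Multiplying $\gamma$ by a small constant, we may assume that $|\partial_d\hat\gamma|\le\frac12$. Then $|\gamma|\le\frac12$ on $[1,7]$.

Whitney's extension procedure \cite[Chapter VI]{Ste} gives $w\in C^r(\R^n)$ such that, for all $y$ and $\sigma$,
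\begin{equation}\label{w}
|w(y)-\sigma|\le C|y-\gamma(\sigma)|^R,\qquad|\nabla^jw(y)|\le C|y-\gamma(\sigma)|^{R-j}\quad(1\le j\le r).
\end{equation}
Explicitly, $w=\gamma^{-1}$ on $\gamma(\R)$ and $w=\sum\sigma_i\varphi_i$ elsewhere, where $(\varphi_i)$ is a Whitney partition of unity and $\gamma(\sigma_i)$ is a point of the arc nearest to the $i$-th cube.

\medskip\noindent\emph{Step 2: a function with no critical points off the arc.} The set $\{(\sigma,p):p\,\ell(\sigma)\ge\frac12\}$ is closed and contained in $\{p\ge\frac12\}$. Let $\kappa\ge0$ be a smooth function on $\R^2$ with this zero set and with $\kappa\ge1$ for $p\le\frac14$. For $\sigma\in[1,7]$, the contraction principle shows that
\begin{equation}\label{v}
y=v+\hat\gamma(\sigma,d),\qquad d=\big(|v|^2+\kappa(\sigma,p)^2\big)^{1/2}
\end{equation}
define continuous functions $v$ and $d$ of $(\sigma,y,p)$. We have $|y-\gamma(\sigma)|\le\frac32d$, and the zero set of $d$ is
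$$\Gamma=\{(\sigma,\gamma(\sigma),p):\ \sigma\in[1,7],\ p\,\ell(\sigma)\ge\tfrac12\}.$$
Off $\Gamma$, $(\sigma,v,p)$ are smooth coordinates. If $|y|\ge1$ or $p\le\frac14$, then $v=y$ and $d\ge1$.

We write $f\in\mathcal S^l$ if $f$ is continuous, is smooth off $\Gamma$, and satisfies
$$|\partial_\sigma^i\partial_{(y,p)}^jf|\le C_{ij}\,d^{\,l-Ri-j}\qquad(i+j\ge1)$$
on bounded sets. Then $v,d\in\mathcal S^1$. Indeed, around a point where $d=d_0\in(0,1]$, measure the increments of $\sigma$ in units of $d_0^R$, and those of $y,p,v$ in units of $d_0$. By (\ref{gh}), all the derivatives of the rescaled equation (\ref{v}) at that point are bounded independently of $d_0$. Its derivative in $v$ has an inverse of norm at most $2$. Implicit differentiation gives the bounds.

Now put
$$U=\omega(d)^{R-2}|v|^2,\qquad\nu=c(p)\,\omega(d)^R,\qquad\hat\theta=(\theta*\rho_\nu)(\sigma),\qquad\mathcal G_1=\sigma-p\hat\theta+\eta(p)^2U.$$
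We have $U,\nu\in\mathcal S^R$. Also $\hat\theta\in\mathcal S^R$, because $|\partial_\sigma^i\partial_\nu^j(\theta*\rho_\nu)|\le C\nu^{1-i-j}$ for $i+j\ge1$.

We claim that $\mathcal G_1(\cdot,\cdot,p)$ has no critical point off $\Gamma$ if $c$ is small enough, depending on $\eta$. We work in the coordinates $(\sigma,v)$. Since $|\partial_\nu(\theta*\rho_\nu)|\le1$,
$$v\cdot\partial_v\mathcal G_1\ge\big(2\eta^2-C|p|\,c\big)\,\omega(d)^{R-2}|v|^2 .$$
So a critical point has $v=0$, and hence $\kappa>0$. There, with $\nu_0=c\,\omega(\kappa)^R$,
$$\partial_\sigma\mathcal G_1=1-\int p\,\theta'(\sigma-\nu_0t)\,(1-t\,\partial_\sigma\nu_0)\,\rho(t)\,dt.$$
For small $c$ we have $|\partial_\sigma\nu_0|\le\frac12$ on $[0,8]$. Then $\nu_0(\cdot,p)$ is positive on $[\sigma-\nu_0,\sigma+\nu_0]$, and so $p\,\theta'<\frac12$ almost everywhere on this interval. Hence $\partial_\sigma\mathcal G_1\ge\frac12$, which proves the claim.

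\medskip\noindent\emph{Step 3: flattening.} Choose $\psi\in C_c^\infty(-1,1)$ with $\psi(t)=t-t^R$ near $0$ and $|\psi'(t)|<1$ for $t\ne0$. Choose a smooth $\kappa_0\ge0$ on $\R^n$ with zero set $\gamma([1,7])$ and with $\kappa_0\ge1$ for $|y|\ge1$. Define the $C^r$ functions
$$t=\sigma-w(y),\qquad m=\kappa(w(y),p)+\kappa_0(y),\qquad\Lambda=1-\omega(Am)^R,\qquad\hat\sigma=\sigma-\delta\Lambda\,\psi(t/\delta),$$
and let $\Xi(\sigma,y,p)=(\hat\sigma,y,p)$. Then $|\hat\sigma-\sigma|\le\delta$, and $\hat\sigma=\sigma$ if $|y|\ge1$ or $p\le\frac14$. The derivative $\partial_\sigma\hat\sigma=1-\Lambda\psi'$ lies in $[0,2]$. It vanishes exactly where $m=t=0$, that is, on $\Gamma$. So $\Xi$ is injective, fixes $\Gamma$ pointwise, and is a local diffeomorphism elsewhere.

Near a point of $\Gamma$ with $\sigma\in(2,6)$ we have
$$\hat\sigma=w(y)+(Am)^Rt+\Lambda\delta^{1-R}t^R.$$
Let $\hat d=d\circ\Xi$. Since $|y-\gamma(\hat\sigma)|\le\frac32\hat d$, (\ref{w}) gives $|\hat\sigma-w(y)|\le C\hat d^R$. The last two terms above have the same sign, so $|t|\le C\hat d$. Also $m\le C\hat d$, because $\kappa(\hat\sigma,p)\le\hat d$ and $\kappa_0(\gamma(\hat\sigma))=0$. With (\ref{w}), these bounds yield
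$$|\nabla^j\hat\sigma|\le C\hat d^{\,R-j}\qquad(1\le j\le r).$$

Let $f\in\mathcal S^R$. Off $\Gamma$, a derivative of $f\circ\Xi$ of order $j\in[1,r]$ is a sum of terms
$$\big(\partial_\sigma^i\partial_{(y,p)}^{j_0}f\big)\circ\Xi\cdot\nabla^{j_1}\hat\sigma\cdots\nabla^{j_i}\hat\sigma,\qquad j_0+\dots+j_i=j.$$
Each term is $O(\hat d^{\,R-j})$, so it tends to $0$ at $\Gamma$. Now $\Gamma$ lies in the $C^r$ hypersurface $\{t=0\}$, and a continuous function whose differential extends continuously across a $C^1$ hypersurface is $C^1$. By induction on the order, $f\circ\Xi$ is $C^r$, and its differential vanishes on $\Gamma$.

\medskip\noindent\emph{Step 4: conclusion.} We define $\Theta$ by
$$\Theta(\sigma,\eta(p)y,p)=\hat\theta\circ\Xi+\frac1p\Big[\sigma-\hat\sigma+\eta^2\big(|y|^2-U\circ\Xi\big)\Big].$$
The bracket vanishes for $p\le\frac14$, so $\Theta$ is $C^r$. Moreover $\mathcal G(\sigma,\eta y,p)=\mathcal G_1\circ\Xi(\sigma,y,p)$. By Steps 2 and 3, the critical points of $\mathcal G_1\circ\Xi$ in $(\sigma,y)$ are exactly the points of $\Gamma$. There $U=0$, and the differentials of $\hat\sigma$, $\hat\theta\circ\Xi$ and $U\circ\Xi$ vanish. So $-\partial_p\mathcal G=\theta(\sigma)$, and (b) follows from (\ref{ell}).

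To prove (a), note that
$$\Delta:=|\hat\sigma-\sigma|+|\partial_y\hat\sigma|+|\partial_p\hat\sigma|\le\Lambda|\nabla w|+\delta\,(1+|\partial_y\Lambda|+|\partial_p\Lambda|)+2|\delta'|.$$
The functions $|y|^2-U$ and $\omega(d)^R$ are constant for $|y|\ge1$ and have locally bounded first derivatives. Suppose that $\Delta,|\eta'|,|c'|\le1$. Then at the point $(\sigma,\eta y,p)$
\begin{align*}
|\Theta-\theta|+|\partial_y\Theta|+|\partial_p\Theta|&\le C(p)\Big(\eta+|\eta'|+\frac{c+|c'|+\Delta}{\eta}\Big),\\
|\partial_\sigma\Theta|&\le6+C(p)(\eta+c),
\end{align*}
where $C(p)$ is locally bounded and independent of $\eta,c,A,\delta$. A positive smooth function on $\R$ can be chosen to lie, together with the modulus of its derivative, below any given positive continuous function. We choose first $\eta$ small, and then $c$. Next we take $A$ so large that $\Lambda|\nabla w|$ is small; this is possible because $\Lambda=0$ where $\kappa_0\ge1/A$, and $\nabla w=0$ on the arc. Finally we choose $\delta$ small. This gives (a).
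\end{proof}

\subsection{Gluing the model}

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Coordinates near $\mathcal Z$.} The group $\mathcal T=S^1\times\Z\times\R$ acts smoothly on $E$ and on $H$, the element $(\vartheta,k,\alpha)$ multiplying by $e^{i(\vartheta+kt+\alpha\beta)}$. This action preserves $\sigma$ and $\tau$. On the two half-circles where $\beta'=\pm1$, the phase has slope $k\pm\alpha$. Therefore
\begin{equation}\label{proper}
\mbox{if $g\in\mathcal T$ and $\|g\cdot1-1\|$ is small, then $g$ is close to the identity.}
\end{equation}
Let $Z$ be the real orthogonal complement of $1,i,\beta',i\sin t$. The matrix of the products of these four vectors with $1,i,\cos t,i\beta$ is diagonal and invertible, so
\begin{equation}\label{split}
E=\R1\oplus\R i\oplus\R\cos t\oplus\R i\beta\oplus Z.
\end{equation}
Hence the slice $\{a_0+a_1\cos t+z:\ a_0,a_1\in\R,\ z\in Z\}$ is complementary to the $\mathcal T$-orbits along the segment of constants $[\sqrt2,\sqrt6]$. Near this segment, $\sigma$, $x=\tau+\sigma^2\tau^2$ and $z$ are coordinates on the slice, since $\partial\tau/\partial a_1\ne0$ there.

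By the inverse function theorem and (\ref{proper}), for small $r_0\in(0,\frac14)$ the image under $\mathcal T$ of
$$\{2<\sigma<6,\ |x|<2r_0,\ \|z\|<2r_0\}$$
is an open set $\mathcal U\subset E$ with coordinates $(\vartheta,k,\alpha,\sigma,x,z)$. Again by (\ref{proper}), a closed subset of $E$ contained in this piece of the slice has a closed image under $\mathcal T$. We may assume that $|\tau|\le\frac1{100}$ on $\mathcal U$, and that the chart and its inverse have bounded differentials for bounded $k$ and $\alpha$. Restricting to $z\in H$, we get a chart of $\mathcal U\cap H$.

Put $\mu_k=k+\frac12$, and replace the coordinate $\alpha$ by $p=\alpha\sigma/\big(\mu_k(1+\sigma^2\tau)\big)$. Since $D\cos t=i\sin t$ is orthogonal to the slice,
$$2Q=\mu_k\sigma+\alpha\sigma\tau+\langle Dz,z\rangle=\mu_k(\sigma+px)+\langle Dz,z\rangle.$$
The eigenvectors $e^{\pm2ijt}$ of $D$, $1\le j\le n$, belong to $Z$, because $\beta'$ has only odd frequencies. We use the sign of $\mu_k$ and put $y_j=(2j/|\mu_k|)^{1/2}\langle z,e^{\pm2ijt}\rangle$. If $z'$ is the component of $z$ orthogonal to these $n$ vectors, then
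\begin{equation}\label{nf}
2Q=\mu_k\big(\sigma+px+|y|^2\big)+\langle Dz',z'\rangle,\qquad P=x.
\end{equation}

\medskip\noindent\emph{The potential.} Let $\mathcal O\subset\mathcal U$ be given by $\frac52<\sigma<\frac{11}2$, $|x|<r_0$, $\|z\|<r_0$. Let $\chi$ be a smooth function of $(\sigma,x,\|z\|^2)$ with values in $[0,1]$, equal to $1$ on $\mathcal O$, whose support in $E$ is contained in $\mathcal U$. For each $k$, take a small positive continuous function $\eps_k(p)\le\frac14$, and let $\Theta_k$ be given by Lemma \ref{model}. Take $F_1$ from Lemma \ref{F1}, with $K=[3,4]$, with this $\mathcal O$, and with $\eps\le\eps_k(p)$ on $\mathrm{supp}\,\chi$. We define $F=F_1$ outside $\mathcal U$, and
$$F=x+f,\qquad f=\chi\,\Theta_k(\sigma,y,p)+(1-\chi)\,\tilde\theta\qquad\mbox{on }\mathcal U.$$
This function is invariant and of class $C^r$.

On $\mathrm{supp}\,\chi$, the choice of the $\eps_k$ gives $|\partial_\sigma f|\le8$, and it makes $f-\theta(\sigma)$, $\partial_xf$, $\partial_pf$ and $\partial_zf$ smaller than any prescribed positive continuous function of $(k,p)$. In particular $\nabla F$ can be made uniformly close there to $2(\partial_\sigma f)u+\nabla P$. The component of this vector orthogonal to $u$ is $(1+2\sigma^2\tau)\nabla\tau$, whose norm is at least $\frac15$. Together with Lemma \ref{F1}, this proves (i).

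\medskip\noindent\emph{The solutions.} Let $Lu=\lambda\nabla F(u)$ and $F(u)\in[3,4]$. By Lemma \ref{F1}, $u\in\mathrm{supp}\,\chi$. In our coordinates the equation gives
$$\mu_kp=2\lambda(1+\partial_xf),\qquad\mu_kx=2\lambda\,\partial_pf,\qquad\langle Dz,\dot z\rangle=\lambda\,\partial_zf\cdot\dot z\quad(\dot z\in Z\cap H).$$
Take for $\dot z$ the $Z$-component, in (\ref{split}), of the function $D^{-1}z$ with mean zero. Since $D$ maps the other four summands into $Z^\perp$, we have $\langle Dz,\dot z\rangle=\|z\|^2$, while $\|\dot z\|\le C\|z\|$. Therefore
$$|x|+\|z\|\le C|\mu_kp|\,\big(|\partial_pf|+\|\partial_zf\|\big)<r_0$$
if the $\eps_k$ are small. Then $|F(u)-\theta(\sigma)|<\frac12$, which forces $\frac52<\sigma<\frac{11}2$. So $u\in\mathcal O$, where $F=x+\Theta_k$. By (\ref{nf}), the equations in the variables $x,p,\sigma,y$ become
\begin{equation}\label{red}
2\lambda=\mu_kp,\qquad x=p\,\partial_p\Theta_k,\qquad1=p\,\partial_\sigma\Theta_k,\qquad2y=p\,\partial_y\Theta_k.
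\end{equation}
Thus $\partial_\sigma\mathcal G=0$, $\partial_y\mathcal G=0$ and $F(u)=\Theta_k+p\,\partial_p\Theta_k=-\partial_p\mathcal G$. By Lemma \ref{model}(b), $F(u)\notin N$. This proves (ii).

Conversely, let $s=\theta(\sigma)\in[3,4]\setminus N$ and take $k=0$. Lemma \ref{model}(b) gives a solution of (\ref{red}) with this $\sigma$, and it has $|x|+|y|\le|p|\,\eps_0(p)$. With $z'=0$, and $\eps_0$ small, it defines a point $u\in\mathcal O$. This point is a solution with $F(u)=s$. Finally $2Q(u)=\mu_0(\sigma+px+|y|^2)>0$, provided that $p^2\eps_0(p)\le1$. This proves (iii).
\end{proof}

\section{Some remarks}\label{rem}

\noindent
Theorem \ref{B} contains the multiplicity result for uniformly starshaped levels. Let $G$ be non-trivial, let $s$ be interior to $J$, and suppose that $dF(u)u\ge a>0$ whenever $F(u)$ is close to $s$. Take levels $s_i\downarrow s$ at which Theorem \ref{B} applies. The solutions with $Q=c_k(s_i)>0$ have $0<\lambda\le2c_k(s_i)/a$. By Lemma \ref{cpt} they accumulate at a solution on the level $s$ with $Q\ge c_k(s)$. Only $C^1$ regularity is needed for this.

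\medskip
The map $\Pi$ need not be injective. Let $G$ be trivial, $X=E$ and $L$ invertible. Let $e\in H^-$ be an eigenvector with $\|e\|_E=1$, and consider
$$F(u)=\big(\|u^-+2e\|_E^2-4\big)^2+\|u^+\|_E^2 .$$
Then $F(0)=0$, and the level $\{F=1\}$ is bounded, connected and regular. For large $m$ and all $b>0$, the sphere $\{u\in H^-\cap W_m:\|u+2e\|_E=2\}$ lies in $Q^b\cap\{F<1\}$. It does not bound in $\{F<1\}_m$, because $u\mapsto u^-+2e$ maps this set into $(H^-\cap W_m)\setminus0$. Each sphere is the transverse intersection of the next one with $W_m$. Suitably oriented, they therefore define a class in $\HH_{-1}(Q^b\cap\{F<1\})$ that survives as $b\to\infty$. Since $\HH_{-1}(Q^b)=0$, Proposition \ref{formula} gives
$$H^G_{-1}(I_1)\ne0=T^G_{-1}.$$

\medskip
The two cases of Theorem \ref{C} reflect a real difference between finite and infinite smoothness.

\begin{proposition}\label{smooth}
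If (H1) and (H2) hold and $F\in C^\infty(X)$, then the closure of $\mathcal E(F)$ has measure zero.
\end{proposition}
\begin{proof}
We start with a form of the period-energy relation (cf.\ \cite{Go}). Let $f,\lambda$ be smooth functions on a finite dimensional manifold, and let $\alpha$ be a smooth $1$-form with $d\alpha=df\wedge d\lambda$. We claim that $(f,\lambda)$ maps the zeros of $\alpha$ to a null set of $\R^2$. For the zeros where $d\alpha=0$, this is Sard's theorem. At any other zero, some coefficient of $\alpha$ in a chart has non-zero differential. The nearby zeros then lie in a hypersurface, and the claim follows by induction on the dimension.

The map $(u,\lambda)\mapsto u^+-u^--\lambda\nabla_HF(u)$ is smooth and Fredholm, so its zeros are covered by countably many finite dimensional submanifolds of $H\times\R$. We apply the claim on each of them to $\alpha=dQ-\lambda\,dF$. Fix $[s_0,s_1]\subset J$ and $A,B$ as in Proposition \ref{key}. Let $\Sigma\subset\R^2$ be the set of pairs $(F(u),\lambda)$ given by solutions with $F(u)\in[s_0,s_1]$ and $Q(u)\ge A$. It has measure zero, it is closed by Lemma \ref{cpt}, and it misses the line $\lambda=0$.

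Suppose that $\mathcal E_0=\mathcal E(F)\cap(s_0,s_1)$ has a closure of measure $\mu>0$. By Fubini's theorem there is $M>2(B-A)/\mu$ such that the compact set $K=\{s:(s,M)\in\Sigma\}$ is null. In each component of $(s_0,s_1)\setminus K$, the closure of $\mathcal E_0$ lies between the infimum and the supremum of the points of $\mathcal E_0$ in that component. So there are finitely many disjoint intervals $[a_i,b_i]\subset(s_0,s_1)\setminus K$, with endpoints in $\mathcal E_0$ and total length greater than $\mu/2$. The boundaries of the rectangles $[a_i,b_i]\times[0,M]$ miss $\Sigma$. For small $\delta$, so does the graph of
$$g'(s)=M\max\Big(0,\,1-\delta^{-1}\mathrm{dist}\big(s,\textstyle\bigcup_i[a_i,b_i]\big)\Big).$$
Since $\int g'>B-A$, this contradicts Proposition \ref{key}.
\end{proof}

\section{Applications}

\noindent
We return to two of the model problems of \cite{MM}. In both, $W(x,u)$ is a $C^1$ function such that, for some $\varrho\ge2$ and $c,C>0$,
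\begin{equation}\label{W}
W(x,0)=0,\qquad W(x,u)\ge c|u|^\varrho-C,\qquad|\nabla_uW(x,u)|\le C(1+|u|^{\varrho-1}).
\end{equation}
Then $F(u)=\int W(x,u)\,dx$ satisfies (H1) and (H2) with $X=L^\varrho$ and $J=(0,\infty)$, as soon as $H$ embeds compactly in $L^\varrho$. No condition is imposed on $\langle\nabla_uW,u\rangle$.

\subsection{The non-linear Dirac equation}

\noindent
Let $D_g$ be the Dirac operator of a closed spin manifold $M$ of dimension $n\ge2$; it may have a kernel. Assume (\ref{W}) with $\varrho<\frac{2n}{n-1}$. By Theorem \ref{B}, for almost every $s>0$ the problem
$$D_gu=\lambda\nabla_uW(x,u),\qquad\int_MW(x,u)\,dx=s$$
has a weak solution with $\int_M\langle D_gu,u\rangle>0$. If $W$ is even in $u$, then for almost every $s>0$ it has a sequence of solutions with $\int_M\langle D_gu,u\rangle\to+\infty$. Applying the theorem to $-D_g$ gives another sequence with limit $-\infty$.

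\subsection{Systems of elliptic equations}

\noindent
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain, and let $W(x,u,v)$ satisfy (\ref{W}) with $\varrho<\frac{2n}{n-2}$. We take $L(u,v)=(-\Delta v,-\Delta u)$, so that $H=H^1_0(\Omega)\times H^1_0(\Omega)$. For almost every $s>0$ the Dirichlet problem
$$-\Delta u=\lambda W_v(x,u,v),\qquad-\Delta v=\lambda W_u(x,u,v),\qquad\int_\Omega W(x,u,v)\,dx=s$$
has a weak solution. If $W$ is even in $(u,v)$, then for almost every $s>0$ it has a sequence of solutions with $\int_\Omega\nabla u\cdot\nabla v\to+\infty$.

\end{document}
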